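# Fast Smith Form Algorithms Modulo an Integer and Applications

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the computation of the Smith form of a sparse matrix $A$ over $\mathbb{Z}/N\mathbb{Z}$. We give a randomized algorithm that takes $\tilde O(e\,r|A|\log N)$ bit operations and nearly linear space. Here $|A|$ is the size of the sparse representation of $A$, $r$ is the number of nonzero invariant factors, and $e$ is the largest exponent of a prime in $N$. The factorization of $N$ is not needed. For an $n\times n$ matrix with $\tilde O(n)$ nonzero entries modulo a fixed prime power, the time is $\tilde O(n^2)$, which matches Wiedemann's bound for the rank over a field. This settles, for sparse and structured matrices, a problem left open by Elsheikh, Giesbrecht, Novocin and Saunders. The best earlier bounds were $\tilde O(n^{3-1/(\omega-1)})$ modulo $p^2$ and $\tilde O(n^\omega)$ modulo higher powers, where $\omega$ is the exponent of matrix multiplication. We also solve arbitrary linear systems modulo $N$ in $\tilde O(r|A|\log N)$ bit operations, and we compute the torsion of a simplicial complex modulo a fixed integer in nearly quadratic time.

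## 1 Introduction

Let $N\ge2$ and write $\mathbb{Z}_N=\mathbb{Z}/N\mathbb{Z}$. Invertible row and column operations bring any $m\times n$ matrix $A$ over $\mathbb{Z}_N$ to a unique diagonal matrix whose entries $s_1\mid s_2\mid\cdots$ are positive divisors of $N$. This is the Smith form of $A$. The $s_i$ are its invariant factors, with the value $N$ standing for zero. The Smith form plays the role that the rank plays over a field: it determines the kernel, image and cokernel of $A$ up to isomorphism. The case $N=p^e$ is a central step in computing the integral homology of large complexes [4], where the matrices are very sparse.

The classical method is elimination. It takes $\tilde O(n^\omega)$ ring operations on an $n\times n$ matrix [15], and fill-in makes its space quadratic. When $N$ is prime, Wiedemann's method [19, 14] avoids elimination and finds the rank of a sparse matrix in $\tilde O(n^2)$ time and $\tilde O(n)$ space. No such bound was known even for $N=4$. Three approaches have been used to exploit sparsity modulo prime powers.

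1. One can compute the Smith form over $\mathbb{Z}$ and reduce it. Giesbrecht's algorithm for sparse integer matrices [12] works with numbers of about $n$ bits and takes $\tilde O(n^3)$ bit operations.

2. Elsheikh, Giesbrecht, Novocin and Saunders [9] work directly over local rings. For the polynomial rings $F[z]/(f^e)$ they obtain a nearly quadratic algorithm by viewing the ring as a vector space over $F$. The ring $\mathbb{Z}_{p^e}$ is not a vector space, and there their algorithm is efficient only when few invariant factors are nontrivial. They leave open the problem of finding a time- and memory-efficient algorithm without this restriction.

3. Giesbrecht [13] recently went below the matrix multiplication bound for $N=p^2$. His algorithm builds on the block inversion method of Eberly, Giesbrecht, Giorgi, Storjohann and Villard [6], which costs $\tilde O(n^{3-1/(\omega-1)})$ operations. This exponent is about $2.27$ for $\omega=2.37$, and it exceeds $2$ whenever $\omega>2$.

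Linear systems meet the same difficulty. Hensel lifting works when $A$ is nonsingular modulo $p$, but in general a solution modulo $p$ need not extend to a solution modulo $p^2$.

### 1.1 Main Results

We extend Wiedemann's bounds to every modulus. Throughout, $A$ is a nonzero matrix given by the list of its nonzero entries, and $|A|$ is the number of these entries plus $m+n$. We write $r$ for the number of invariant factors different from $N$, so $1\le r\le\min\{m,n\}$. Running times are expected numbers of bit operations, and $\tilde O$ hides factors polynomial in $\log|A|$ and $\log\log N$. "High probability" means at least $1-|A|^{-c}$ for any desired constant $c$.

**Theorem 1.1.** *Let $A$ be an $m\times n$ matrix over $\mathbb{Z}_N$, and let $e$ be the largest exponent in the prime factorization of $N$. Given only $A$ and $N$, a randomized algorithm computes the Smith form of $A$ with high probability in $\tilde O(e\,r|A|\log N)$ time and $\tilde O(|A|\log N)$ space. A variant runs in $\tilde O((|A|+r^\omega)\log N)$ time.*

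Table 1.1 compares the first bound with earlier work. Together, the two bounds carry over to $\mathbb{Z}_N$ the bound $\tilde O(|A|+\min\{r^\omega,r|A|\})$ of Cheung, Kwok and Lau [3] for the rank over a field.

| | modulus | time |
|---|---|---|
| elimination [15] | $p^e$ | $\tilde O(n^\omega)$ |
| reduction from $\mathbb{Z}$ [12] | $p^e$ | $\tilde O(n^3)$ |
| block inversion [13] | $p^2$ | $\tilde O(n^{3-1/(\omega-1)})$ |
| Wiedemann's method [19, 14] | $p$ | $\tilde O(n^2)$ |
| this paper | $p^e$ | $\tilde O(n^2)$ |

Table 1.1: Smith form of an $n\times n$ matrix with $\tilde O(n)$ nonzero entries, for a fixed modulus.

Our second result concerns linear systems, which may be rectangular and singular. Here there is no factor $e$, and the answer is always correct.

**Theorem 1.2.** *Given an $m\times n$ matrix $A$ and a vector $b$ over $\mathbb{Z}_N$, a Las Vegas algorithm returns either a uniformly random solution of $Ax=b$, or a vector $u$ with $u^TA=0$ and $u^Tb\ne0$. It takes $\tilde O(r|A|\log N)$ time and $\tilde O(|A|\log N)$ space. A variant runs in $\tilde O((|A|+r^\omega)\log N)$ time.*

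### 1.2 Applications

The work in [9, 13] is phrased for black box matrices, which include structured matrices as well as sparse ones. Our results apply when the black box is a linear circuit over $\mathbb{Z}_N$, and also when it is an integer matrix.

**Theorem 1.3.** *Let $A$ be an $n\times n$ matrix.*

1. *Suppose $A$ is given by a linear circuit over $\mathbb{Z}_N$ with $\eta\ge n$ gates. Then its Smith form can be computed with high probability in $\tilde O(e\,\eta^2\log N)$ time, and $Ax=b$ can be solved in $\tilde O(\eta^2\log N)$ time. The space is $\tilde O(\eta\log N)$.*
2. *Suppose $A$ is an integer matrix with entries of absolute value at most a known $a\ge1$, given by an oracle for $v\mapsto Av$. Then its Smith form modulo $N=p^e$ can be computed with high probability using $\tilde O(en)$ oracle calls on vectors with $O(\log(naN))$-bit entries. The additional time is $\tilde O(en^2\log(aN))$ and the space is $\tilde O(n\log(aN))$.*

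We do not treat an oracle that returns only residues modulo $N$ and comes with no circuit.

In topology, we obtain torsion within the time in which Wiedemann's method obtains Betti numbers.

**Theorem 1.4.** *Let $K$ be a simplicial complex with $n$ simplices, and let $T_i$ be the torsion subgroup of $H_i(K;\mathbb{Z})$. The Betti numbers of $K$ and the isomorphism types of all the groups $T_i/NT_i$ can be computed with high probability in $\tilde O(e\,n^2\log N)$ time and $\tilde O(n\log N)$ space.*

We also show how to remove elimination from the valence method [4] for integer Smith forms (Section 4.3).

### 1.3 Methods

Our compression resembles that of Cheung, Kwok and Lau [3], whose approach we follow in the $\tilde O((|A|+r^\omega)\log N)$ variants. They compress a matrix to size $O(k)\times O(k)$ by taking random linear combinations of rows and columns along the edges of a sparse random bipartite graph, called a magical graph. The compressed matrix is still sparse, and it has the same rank up to the threshold $k$. We show that a compression of this kind preserves the first $k$ invariant factors. If the output is exactly $k\times k$, then the $k$-th invariant factor of $A$ becomes the *last* invariant factor of the output. The graphs of [3] need a large field and have $11k$ outputs. To get exactly $k$ outputs and to handle the prime $2$, we grade the degrees in the manner of Wiedemann's sparse preconditioner [19, 5].

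It remains to find the last invariant factor of a sparse square matrix $B$. Over a field, Wiedemann's method reconstructs the rational function $u^T(xI+B)^{-1}b$, and its analysis depends on $F[x]$ being a principal ideal domain. This fails for $\mathbb{Z}_{p^e}[x]$ when $e\ge2$. The new step is to replace the variable $x$ by a large *integer* $Q$ that is a multiple of $N$. The matrix $M=QI+B$ equals $B$ modulo $N$, but over the reals it is almost scalar. We can therefore compute the rational number $u^TM^{-1}b$ by long division, at one matrix-vector product per digit. Its denominator reveals the last invariant factor of $M$.

The remaining ingredients are known. Exact solution of diagonally dominant systems with bounded integer residuals is due to Wan [17]. Eberly, Giesbrecht and Villard [7] find the invariant factors of a dense integer matrix by bisection, reading them from denominators after random perturbations. Dimension reduction that preserves invariant factors appears in [9]. Combining solutions with coprime denominators is from [11].

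## 2 Fast Smith Form Algorithms

This section is devoted to Theorem 1.1. We regard $A$ as an integer matrix with entries in $\{0,\dots,N-1\}$. For any integer matrix $A$, let $\sigma_1(A)\mid\sigma_2(A)\mid\cdots$ be its nonnegative invariant factors over $\mathbb{Z}$, padded with zeros. Then

$$s_i(A)=\gcd(\sigma_i(A),N)\qquad\text{and}\qquad \mathbb{Z}^m/(A\mathbb{Z}^n+N\mathbb{Z}^m)\cong\bigoplus_{i\le m}\mathbb{Z}/s_i(A)\mathbb{Z}. \tag{2.1}$$

For each $d\ge1$, the image of $A$ modulo $d$ is a direct sum of cyclic groups of orders $d/\gcd(\sigma_i(A),d)$. We write $\nu_p$ for the $p$-adic valuation. The norm $\|\cdot\|$ is the maximum norm on vectors and the maximum absolute row sum on matrices. Integer multiplication, division and extended gcd take quasi-linear time [10].

The following standard fact says that compression can err in only one direction.

**Lemma 2.1.** *For integer matrices $L,A,C$ of compatible sizes, $\sigma_i(A)$ divides $\sigma_i(LAC)$ for every $i$.*

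*Proof.* Fix $d\ge1$. The minimum number of generators of the image of $A$ modulo $d$ is the number of indices $j$ with $d\nmid\sigma_j(A)$. The image of $LAC$ is a quotient of a subgroup of this group, so it needs no more generators. Hence $d\mid\sigma_i(A)$ implies $d\mid\sigma_i(LAC)$. □

We compress along the following random graph.

**Definition 2.2** (Graded Magical Graph). *Let $k\le n$. The graph has left vertices $x_1,\dots,x_n$ and right vertices $y_1,\dots,y_k$. Independently for each $j$, we draw*

$$t_j=\left\lceil \frac{8n\lceil\log_2(j+1)\rceil}{j}\right\rceil$$

*left vertices uniformly with replacement, and join $y_j$ to every vertex drawn. Each edge receives an independent uniform weight in $\{0,\dots,N-1\}$. The $n\times k$ matrix of weights, with zeros at the non-edges, is called an $(n,k)$-compressor.*

The graph has $O(n\log^2(2k))$ edges. By symmetry, every left vertex has expected degree $O(\log^2(2k))$.

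The next lemma follows Wiedemann's argument for sparse preconditioners [19]. We allow an arbitrary shift $Z$, which will later absorb the large diagonal.

**Lemma 2.3.** *There is an absolute constant $\gamma>0$ with the following property. Let $p$ be a prime dividing $N$, let $X\in\mathbb{F}_p^{k\times n}$ have rank $k$, and let $Z\in\mathbb{F}_p^{k\times k}$. If $C$ is an $(n,k)$-compressor, then $XC+Z$ is nonsingular over $\mathbb{F}_p$ with probability at least $\gamma$.*

*Proof.* Reveal the columns of $C$ in the order $k,k-1,\dots,1$. Suppose columns $j+1,\dots,k$ of $XC+Z$ are linearly independent, and let $W$ be their span. We bound the probability that column $j$ lies in $W$.

Since $X$ has rank $k$, there is a set $S$ of $j$ indices whose columns in $X$ form a basis of $\mathbb{F}_p^k/W$. Let $T$ index the neighbors of $y_j$. Condition on $T$ and on the entries $C_{ij}$ with $i\notin S$. Exactly one value of $(C_{ij})_{i\in S}$ modulo $p$ puts column $j$ in $W$. The entries with $i\in S\cap T$ are independent and uniform modulo $p$, so this value occurs with probability at most $2^{-|S\cap T|}$.

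To average over $T$, let $S'$ be a uniformly random subset of $S$ and put $\alpha=t_j/n$. Then

$$\mathbb{E}\,2^{-|S\cap T|}=\Pr[S'\cap T=\emptyset]=\mathbb{E}\left(1-\frac{|S'|}{n}\right)^{t_j}\le\mathbb{E}\exp(-\alpha|S'|)=\left(\frac{1+\exp(-\alpha)}{2}\right)^j .$$

Since $\exp(-\alpha)\le1-\alpha/2$ on $[0,1]$, the right side is at most $\exp(-j\min\{\alpha,1\}/4)$. As $\alpha j\ge8\ln(j+1)$, this is at most

$$\theta_j=\max\{\exp(-j/4),\,(j+1)^{-2}\}.$$

Each $\theta_j$ is less than $1$ and $\sum_j\theta_j$ converges. So $\gamma=\prod_{j\ge1}(1-\theta_j)$ is positive, and it has the required property. □

Figure 2.1 gives the compression. It turns a rectangular matrix modulo $N$ into a small diagonally dominant integer matrix.

> **Input:** An $m\times n$ matrix $A$ over $\mathbb{Z}_N$ and an integer $1\le k\le\min\{m,n\}$.
>
> **Output:** A $k\times k$ integer matrix $M$, kept in factored form.
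>
> **Algorithm:** All products are taken over $\mathbb{Z}$.
>
> 1. Let $L$ be the transpose of an $(m,k)$-compressor. Let $G=(LA,\;NI_k)$, a $k\times(n+k)$ matrix.
> 2. Let $C$ be an independent $(n+k,k)$-compressor, with first $n$ rows $C_1$ and last $k$ rows $C_2$. Let $B=GC=LAC_1+NC_2$.
> 3. Let $\beta=2kmnN^3$ and $Q=4\beta^2$. Output $M=QI_k+B$.

Figure 2.1: Compression to a diagonally dominant matrix.

Every entry of $B$ is at most $mnN^3+N^2$, so $\|B\|\le\beta$. Hence

$$\|Mv\|\ge(Q-\beta)\|v\|\ge\tfrac12Q\|v\|\quad\text{for all real }v, \tag{2.2}$$

and $M$ is always nonsingular. We have $\beta\ge\max\{16,k,N\}$ and $\log\beta=O(\log|A|+\log N)$. Put $\Delta=\beta^{3k}$, so that $|\det M|\le(Q+\beta)^k\le\Delta$. By applying the sparse factors in turn, we can multiply $M$ by an integer vector of norm at most $\beta$ in $\tilde O(|A|\log N)$ time.

Because $N$ divides $Q$, the diagonal can be moved into the compressor:

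$$M=G(C+E),\qquad E=\begin{pmatrix}0\\(Q/N)I_k\end{pmatrix}. \tag{2.3}$$

In particular, $M\mathbb{Z}^k$ is a subgroup of finite index in $G\mathbb{Z}^{n+k}$. Call the outcome of the algorithm *good for a prime $p\mid N$* if

- (a) $\nu_p(s_i(LA))=\nu_p(s_i(A))$ for all $i\le k$, and
- (b) $p$ does not divide the index of $M\mathbb{Z}^k$ in $G\mathbb{Z}^{n+k}$.

**Theorem 2.4.** *The algorithm in Figure 2.1 has the following properties.*

1. *In every outcome, $s_i(A)$ divides $\sigma_i(M)$ for all $i\le k$.*
2. *If the outcome is good for $p$, then $\nu_p(\sigma_i(M))=\nu_p(s_i(A))$ for all $i\le k$.*
3. *For each prime $p\mid N$, the outcome is good for $p$ with probability at least $\gamma^2$.*

*Proof.* By (2.1) applied to $LA$, we have $\sigma_i(G)=s_i(LA)$ for $i\le k$. Lemma 2.1 gives $s_i(A)\mid s_i(LA)$, and together with (2.3) it gives $\sigma_i(G)\mid\sigma_i(M)$. This proves the first property.

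If (b) holds, the surjection $\mathbb{Z}^k/M\mathbb{Z}^k\to\mathbb{Z}^k/G\mathbb{Z}^{n+k}$ has a kernel of order prime to $p$. It is then an isomorphism on Sylow $p$-subgroups, so $\nu_p(\sigma_i(M))=\nu_p(s_i(LA))$. With (a), this proves the second property.

For the third property, write $A=USV$, where $U$ and $V$ are unimodular and $S$ is the Smith form over $\mathbb{Z}$. Let $U_1$ consist of the first $k$ columns of $U$. Apply Lemma 2.3 with $X=U_1^T$ and $Z=0$. With probability at least $\gamma$, the matrix $LU_1$ is nonsingular modulo $p$, and hence invertible over the ring $\mathbb{Z}_{(p)}$ of rationals with denominator prime to $p$.

Suppose this happens, and consider $(LU_1)^{-1}LUS$. Its first $k$ columns form $\operatorname{diag}(\sigma_1(A),\dots,\sigma_k(A))$. Every later column is $\sigma_k(A)$ times a vector over $\mathbb{Z}_{(p)}$, so it can be cleared by column operations. Thus $LA$ is equivalent over $\mathbb{Z}_{(p)}$ to this diagonal matrix followed by zero columns, and (a) follows.

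Now fix any $L$. The matrix $G$ has rank $k$, so its Smith form gives a factorization $G=HX$, where $H$ is a nonsingular $k\times k$ integer matrix and $X$ consists of $k$ rows of a unimodular matrix. Then $G\mathbb{Z}^{n+k}=H\mathbb{Z}^k$, and $X$ has rank $k$ modulo $p$. By (2.3) we have $M=H(XC+XE)$, so the index in (b) equals $|\det(XC+XE)|$. Neither $X$ nor $E$ depends on $C$. By Lemma 2.3 with $Z=XE$, condition (b) holds with conditional probability at least $\gamma$. □

We next show how to divide by $M$ exactly. The method is a special case of Wan's [17]. The vector $M^{-1}b$ may need about $k^2\log\beta$ bits, so we arrange never to store it. The second part of the lemma is for use in Section 3.

**Lemma 2.5.** *Let $b\in\mathbb{Z}^k$ with $\|b\|\le\beta$, and let $y=M^{-1}b$. Each of the following tasks can be done deterministically with $O(k)$ products of $M$ by integer vectors of norm at most $\beta$, plus $\tilde O(k^2\log\beta)$ time and $\tilde O(k\log\beta)$ space.*

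1. *Given $u\in\{0,1\}^k$, compute $u^Ty$ in lowest terms.*
2. *Given a positive integer $d\le\Delta$ such that $dy$ is integral, compute $dy$ modulo $N$.*

*Proof.* Let $d$ be any positive integer, with base $\beta$ digits $d_1,\dots,d_t$ listed from the most significant. Starting from $w_0=0$, compute

$$a_i=\beta w_{i-1}+d_ib,\qquad q_i=\operatorname{round}(a_i/Q),\qquad w_i=a_i-Mq_i\qquad(1\le i\le t),$$

where each coordinate is rounded to a nearest integer.

We claim that $\|q_i\|\le\beta$ and $\|w_i\|\le Q$. If $\|w_{i-1}\|\le Q$, then $\|a_i/Q\|\le\beta+1/4$, and so $\|q_i\|\le\beta$. It follows that

$$\|w_i\|\le\|a_i-Qq_i\|+\|Bq_i\|\le Q/2+\beta^2\le Q.$$

Thus each step takes one product by $M$ and $O(k)$ operations on $O(\log\beta)$-bit integers.

Let $z=\sum_i\beta^{t-i}q_i$. Multiplying $d_ib=Mq_i+w_i-\beta w_{i-1}$ by $\beta^{t-i}$ and summing over $i$ gives $db=Mz+w_t$. By (2.2),

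$$\|dy-z\|=\|M^{-1}w_t\|\le2. \tag{2.4}$$

For the first task, take $d=\beta^{6k+2}$ and accumulate only the scalar $u^Tz$, by Horner's rule. By (2.4),

$$\left|u^Ty-\frac{u^Tz}{d}\right|\le\frac{2k}{d}<\frac1{2\Delta^2}.$$

The denominator of $u^Ty$ divides $\det M$, so it is at most $\Delta$. Distinct fractions with denominators at most $\Delta$ differ by at least $1/\Delta^2$. Hence $u^Ty$ is the only such fraction this close to $u^Tz/d$, and the fast continued fraction algorithm finds it in $\tilde O(k\log\beta)$ time [18].

For the second task, use the given $d$, which has at most $3k+1$ digits, and accumulate $z$ modulo $N$. The vector $v=dy-z$ is integral and satisfies $Mv=w_t$. By (2.4),

$$\|w_t/Q-v\|=\|Bv\|/Q\le2\beta/Q<1/2.$$

So $v=\operatorname{round}(w_t/Q)$, and we output $z+v$ modulo $N$. □

Random projections now give the denominators that we need.

**Lemma 2.6.** *Let $0<\epsilon\le1/2$. With $O(\log(\epsilon^{-1}\log\Delta))$ uses of Lemma 2.5(1), one can compute a divisor of $\sigma_k(M)$ that equals $\sigma_k(M)$ with probability at least $1-\epsilon$. The same holds for the least common denominator of $M^{-1}b$, for any given $b\in\mathbb{Z}^k$ with $\|b\|\le\beta$.*

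*Proof.* Let $D=\sigma_k(M)$. By the Smith form of $M$, the matrix $DM^{-1}$ is integral and is nonzero modulo every prime $\ell$. A nonzero linear form over $\mathbb{F}_\ell$ is nonzero at a uniform point of $\{0,1\}^k$ with probability at least $1/2$. So for independent uniform $u,b\in\{0,1\}^k$, the integer $u^T(DM^{-1})b$ is prime to $\ell$ with probability at least $1/4$. In that event the denominator of $u^TM^{-1}b$, which always divides $D$, contains the full power of $\ell$ in $D$.

We output the least common multiple of the denominators found in independent trials. The error bound follows from a union bound over the at most $\log_2\Delta$ prime divisors of $D$.

For the second statement, let $d$ be the least common denominator of $y=M^{-1}b$. Then $dy$ is nonzero modulo every prime dividing $d$, and the same argument applies with only $u$ random. □

Combining the compression with the division gives any single invariant factor.

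**Theorem 2.7.** *Given $A$, $N$, $k\le\min\{m,n\}$ and $0<\epsilon\le1/2$, one can compute $s_k(A)$ with error probability at most $\epsilon$ in $\tilde O(k|A|\log N\cdot\log^2(1/\epsilon))$ time and $\tilde O(|A|\log N)$ space.*

*Proof.* Run the algorithm in Figure 2.1 independently $J=\lceil\gamma^{-2}\ln(2\epsilon^{-1}\log_2N)\rceil$ times. In each run, compute $\sigma_k(M)$ by Lemma 2.6 with error probability $\epsilon/(2J)$. Output the gcd of $N$ and these $J$ numbers.

There are at most $\log_2N$ primes dividing $N$. By Theorem 2.4(3), with probability at least $1-\epsilon/2$ each of them has a good run. Suppose this holds and all $J$ numbers are correct. Then the output is a multiple of $s_k(A)$ by Theorem 2.4(1). It divides $N$, and by Theorem 2.4(2) it has the same valuation as $s_k(A)$ at every prime dividing $N$. So it equals $s_k(A)$. The time bound holds because each use of Lemma 2.5 takes $\tilde O(k|A|\log N)$ time. □

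To find all the invariant factors we use bisection, as in [7]. On each interval we shrink the modulus to the part that still matters.

**Theorem 2.8.** *The Smith form of $A$ can be computed with high probability in $\tilde O(e\,r|A|\log N)$ time and $\tilde O(|A|\log N)$ space.*

*Proof.* Assume for now that every call to Theorem 2.7 is correct. Compute $s_k$ for $k=1,2,4,\dots$, capping $k$ at $\min\{m,n\}$, until $s_k=N$ or the cap is reached. The final value $k^*$ satisfies $r\le k^*\le2r$, and all later invariant factors equal $N$. This takes $\tilde O(r|A|\log N)$ time.

We then process intervals $[i,j]$ for which $s_i$ and $s_j$ are known, starting with $[1,k^*]$. If $j\le i+1$ there is nothing to do. If $s_i=s_j$, then all the factors in between have this value. Otherwise, use modular exponentiation to compute

$$N'=\gcd\left(N,\,(s_j/s_i)^{\lceil\log_2N\rceil}\right).$$

This is the product of $p^{\nu_p(N)}$ over the primes $p$ with $\nu_p(s_i)<\nu_p(s_j)$. Let $h=\lfloor(i+j)/2\rfloor$. Theorem 2.7, applied to $A$ modulo $N'$, returns $\gcd(s_h,N')$. At primes not dividing $N'$, the numbers $s_h$ and $s_i$ have the same valuation. Therefore

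$$s_h=\gcd(s_h,N')\cdot\frac{s_i}{\gcd(s_i,N')},$$

and we recurse on $[i,h]$ and $[h,j]$.

The intervals at one depth of the recursion overlap only at endpoints. The valuation $\nu_p(s_i)$ is nondecreasing in $i$ and lies between $0$ and $e$. So each prime divides $N'$ for at most $e$ of these intervals, and the sum of $\log N'$ over them is at most $e\log N$. There are $O(\log(2r))$ depths, so the calls take $\tilde O(e\,r|A|\log N)$ time in total. There are $O(r)$ intervals, so computing the moduli and reducing $A$ takes $\tilde O(r|A|\log N)$ time.

Finally we account for errors. The algorithm aborts if it finds $s_i\nmid s_j$. In any execution it makes $O(|A|)$ calls, each taking $\tilde O(|A|^2\log N)$ time. We take $\epsilon$ to be a sufficiently small inverse polynomial in $|A|$. Then all calls are correct with high probability, and the executions containing an error do not affect the bound on the expected time. □

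When $r$ is small, the sparsity of the graph lets us write $M$ down and use a dense algorithm.

**Theorem 2.9** ([1]). *The Smith form of a nonsingular $k\times k$ integer matrix with $\lambda$-bit entries can be computed by a Las Vegas algorithm in $k^\omega\lambda\cdot(\log(2k\lambda))^{O(1)}$ expected bit operations.*

A nonzero entry $A_{ij}$ contributes one term to $LAC_1$ for each pair consisting of a nonzero entry in column $i$ of $L$ and a nonzero entry in row $j$ of $C_1$. The two graphs are independent, so the expected number of such pairs is $O(\log^4(2k))$. Thus $M$ can be formed in $\tilde O((|A|+k^2)\log N)$ time.

We compute all the $\sigma_i(M)$ by Theorem 2.9, and for each $i$ we take the gcd over $J$ runs and $N$, as in the proof of Theorem 2.7. A run that is good for $p$ serves all $i\le k$ at once, so we obtain $s_1,\dots,s_k$ with high probability. Doubling $k$ as before gives the Smith form in $\tilde O((|A|+r^\omega)\log N)$ time. Together with Theorem 2.8, this completes the proof of Theorem 1.1.

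## 3 Linear System Algorithm

We now turn to Theorem 1.2. We first show that a good compression solves a consistent system at one prime. We then combine several compressions without factoring $N$.

**Lemma 3.1.** *Suppose $Ax\equiv b\pmod N$ is solvable and $r\le k\le\min\{m,n\}$. Suppose the outcome of the algorithm in Figure 2.1 is good for $p$, and let $f=\nu_p(N)$. Let $b'=Lb\bmod N$, let $d$ be the least common denominator of $y=M^{-1}b'$, and let $x=C_1(dy)$. Then $p\nmid d$ and $Ax\equiv db\pmod{p^f}$.*

*Proof.* Since the system is solvable, $b'$ lies in $G\mathbb{Z}^{n+k}$. The number $d$ is the order of $b'$ in the group $G\mathbb{Z}^{n+k}/M\mathbb{Z}^k$, so $p\nmid d$ by (b). As $M\equiv LAC_1\pmod N$, we have

$$LAx\equiv M(dy)=db'\equiv L(db)\pmod N.$$

Let $\Gamma$ be the image of $A$ modulo $p^f$. The vector $Ax-db$ lies in $\Gamma$ and is mapped to zero by $L$. It is therefore enough to show that $L$ is injective on $\Gamma$.

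The order of $\Gamma$ is $\prod_ip^{f-\nu_p(s_i(A))}$. The factors with $i>k$ equal $1$, because $k\ge r$. The group $L\Gamma$ is the image of $LA$ modulo $p^f$, and its order is $\prod_{i\le k}p^{f-\nu_p(s_i(LA))}$. By (a), the two orders are equal. □

**Theorem 3.2.** *There is an algorithm that never outputs an incorrect solution of $Ax\equiv b\pmod N$ and that, if the system is solvable, finds a solution in $\tilde O(r|A|\log N)$ time and $\tilde O(|A|\log N)$ space. A variant runs in $\tilde O((|A|+r^\omega)\log N)$ time.*

*Proof.* A *trial* with parameter $k$ proceeds as follows. Run the algorithm in Figure 2.1. Compute a candidate $d$ for the least common denominator of $y=M^{-1}(Lb\bmod N)$, by Lemma 2.6 with $\epsilon=1/2$. Compute $x=C_1(dy)$ modulo $N$ by Lemma 2.5(2). If $d$ is wrong, that procedure still returns some vector in the same time. Let $g$ be the gcd of $N$ and all the entries of $Ax-db$, and return

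$$\hat x=(N/g)\,x\bmod N,\qquad \hat d=(N/g)\,d\bmod N.$$

A trial takes $\tilde O(k|A|\log N)$ time, and its output always satisfies $A\hat x\equiv\hat d\,b\pmod N$.

Suppose the system is solvable and $k\ge r$, and fix a prime $p\mid N$. With probability at least $\gamma^2/2$, the outcome is good for $p$ and $d$ is correct. In that case Lemma 3.1 shows that $p$ divides neither $d$ nor $N/g$, so $p\nmid\hat d$.

A *round* consists of $\lceil2\gamma^{-2}\ln(4\log_2N)\rceil$ independent trials, with outputs $(\hat x_j,\hat d_j)$. If the gcd of $N$ and all the $\hat d_j$ is $1$, we find integers $c_j$ with $\sum_jc_j\hat d_j\equiv1\pmod N$ and output $\sum_jc_j\hat x_j$, which is a solution. By a union bound over the primes dividing $N$, a round with $k\ge r$ succeeds with probability at least $3/4$.

We run rounds with $k=1,2,4,\dots$, capped at $\min\{m,n\}$, until one succeeds. Once $k\ge r$, the cost bound at most doubles from one round to the next, while the probability of continuing drops by a factor of at least four. The expected time is therefore $\tilde O(r|A|\log N)$.

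For the variant, form $M$ explicitly as in Section 2. Storjohann's Las Vegas algorithm [16] solves a nonsingular $k\times k$ integer system with $\lambda$-bit entries over $\mathbb{Q}$ in $k^\omega\lambda\cdot(\log(2k\lambda))^{O(1)}$ expected bit operations, and we use it to compute $y$ and $d$. The cost bound may now grow by a factor $2^\omega\le8$ per round. We double the number of trials, so that a round with $k\ge r$ fails with probability at most $1/16$. □

**Random solutions:** Choose $z\in\mathbb{Z}_N^n$ uniformly, and use Theorem 3.2 to find $z'$ with $Az'=Az$. The solver sees only $Az$. Conditioned on $Az$, the vector $z$ is uniform on a coset of the kernel and is independent of $z'$. So $z-z'$ is uniform on the kernel of $A$. Adding it to a solution of $Ax=b$ gives a uniformly random solution.

**Inconsistent systems:** If $b$ is not in the image of $A$, then some character of $\mathbb{Z}_N^m$ is trivial on the image and nontrivial on $b$. Equivalently, some $u$ has $u^TA=0$ and $u^Tb\ne0$. The vectors of $\ker A^T$ orthogonal to $b$ then form a proper subgroup, so a uniform element of $\ker A^T$ is a certificate with probability at least $1/2$. We can sample such elements by the previous paragraph, since $A^T$ has the same size and the same invariant factors as $A$.

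On a general input, we alternate steps of the search for a solution and the search for a certificate. Exactly one of them can terminate, and it does so in the stated expected time. This establishes Theorem 1.2.

## 4 Applications

We apply the two main theorems to structured matrices, to homology and to integer matrices.

### 4.1 Structured Matrices

**Linear circuits:** In a linear circuit, each gate is a linear combination of at most two inputs or earlier gates, and each output is a gate. For example, Toeplitz and Hankel matrices have circuits of size $\tilde O(n)$ over $\mathbb{Z}_N$ by fast polynomial multiplication [2]. So do sums and products of a constant number of these matrices and matrices with $\tilde O(n)$ nonzero entries.

Evaluating a deep circuit over $\mathbb{Z}$ may produce long integers, so we pass to a sparse matrix instead. On input $x$, the vector $g$ of gate values satisfies $g=Px+Tg$, where $T$ is strictly lower triangular. The output is $Rg$ for a selection matrix $R$. Hence $A=R(I-T)^{-1}P$. Let

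$$A'=\begin{pmatrix}I-T&-P\\R&0\end{pmatrix},$$

so that $|A'|=O(\eta)$. The block $I-T$ is invertible and its Schur complement is $A$. Thus $A'$ is equivalent over $\mathbb{Z}_N$ to $\operatorname{diag}(I_\eta,A)$, and $s_i(A)=s_{\eta+i}(A')$. Moreover, $Ax=b$ if and only if $A'\binom{g}{x}=\binom{0}{b}$ for some $g$. Applying Theorems 1.1 and 1.2 to $A'$ gives the first part of Theorem 1.3.

**Integer oracles:** The proofs of Theorems 2.4 and 2.7 apply to any integer matrix $A$, provided that $\|B\|\le\beta$. This holds if we set $\beta=2kn^2N^3a$. The algorithm then accesses $A$ only through the products $A(C_1v)$ with $\|v\|\le\beta$. For $N=p^e$, the bisection in Theorem 2.8 always has $N'=N$, so $A$ never has to be reduced. It makes $O(e\log(2n))$ calls to Theorem 2.7, and each call uses $\tilde O(n)$ products by $M$. Apart from the oracle call, a product takes $\tilde O(n\log(aN))$ time. This gives the second part of Theorem 1.3.

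### 4.2 Torsion in Homology

Let $K$ be a simplicial complex with $n$ simplices. Comparing the ranks of its boundary matrices over $\mathbb{Q}$ and over $\mathbb{F}_p$ gives the number of cyclic summands of $p$-power order in each homology group. Ranks cannot distinguish $\mathbb{Z}/p$ from $\mathbb{Z}/p^2$, and that distinction requires the Smith form modulo a prime power.

A simplex of dimension $i$ has $2^{i+1}-1$ nonempty faces, so $K$ has dimension $O(\log n)$. Hence there are $O(\log n)$ boundary matrices $\partial_i$, each with $O(n\log n)$ nonzero entries. Let $\rho_i$ be the rank of $\partial_i$ over $\mathbb{Q}$. By Hadamard's inequality, a nonzero minor of $\partial_i$ has $O(n\log n)$ prime divisors. So with high probability $\rho_i$ equals the rank modulo a random prime with $O(\log n)$ bits, and Theorem 1.1 computes that rank in $\tilde O(n^2)$ time. The $\rho_i$ determine the Betti numbers.

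The group $T_i$ is the torsion subgroup of the cokernel of $\partial_{i+1}$. Therefore

$$T_i/NT_i\cong\bigoplus_{j\le\rho_{i+1}}\mathbb{Z}/s_j(\partial_{i+1})\mathbb{Z},$$

and Theorem 1.4 follows from Theorem 1.1. For $N=p^e$, this gives the exact number of summands $\mathbb{Z}/p^j$ in $H_i(K;\mathbb{Z})$ for every $1\le j<e$.

For $N=2$, the output determines the Betti numbers over $\mathbb{F}_2$. Edelsbrunner and Parsa [8] showed that computing these is as hard as computing the rank of a sparse matrix over $\mathbb{F}_2$. Lowering the exponent $2$ in Theorem 1.4 would therefore improve on Wiedemann's bound itself.

### 4.3 Integer Smith Forms

Let $A$ be a nonzero integer matrix of rank $r$, and suppose we know a positive multiple $D$ of $\sigma_r(A)$. Take $N=2D$. Then $s_i(A)=\sigma_i(A)<N$ for $i\le r$, and $s_i(A)=N$ for $i>r$. After the entries are reduced modulo $N$, Theorem 1.1 gives the complete Smith form over $\mathbb{Z}$ in $\tilde O(r|A|\log^2(2D))$ time.

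The valence method of Dumas, Saunders and Villard [4] supplies such a $D$. It computes the lowest nonzero coefficient $v$ of the minimal polynomial of $AA^T$, which has few bits when that polynomial has low degree and $A$ has small entries.

To see that $D=|v|$ works, note that $AA^T$ is real symmetric. Its minimal polynomial is therefore $\phi(x)$ or $x\phi(x)$, where $\phi(x)=v+x\psi(x)$ has integer coefficients, and $\phi(AA^T)$ vanishes on the rational column space of $A$. For an integer vector $y$ in this space,

$$vy=-AA^T\psi(AA^T)y\in A\mathbb{Z}^n.$$

So $v$ annihilates the torsion of the cokernel of $A$, which means that $\sigma_r(A)\mid v$. Once the valence is known, the Smith form can thus be found in the time above, with no elimination and without factoring the valence.

# References

[1] S. Birmpilis, G. Labahn, A. Storjohann. *A Las Vegas Algorithm for Computing the Smith Form of a Nonsingular Integer Matrix.* Proceedings of ISSAC, 2020.

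[2] D.G. Cantor, E. Kaltofen. *On Fast Multiplication of Polynomials over Arbitrary Algebras.* Acta Informatica 28, 1991.

[3] H.Y. Cheung, T.C. Kwok, L.C. Lau. *Fast Matrix Rank Algorithms and Applications.* Journal of the ACM 60(5), 2013.

[4] J.-G. Dumas, B.D. Saunders, G. Villard. *On Efficient Sparse Integer Matrix Smith Normal Form Computations.* Journal of Symbolic Computation 32, 2001.

[5] W. Eberly. *Black Box Linear Algebra: Extending Wiedemann's Analysis of a Sparse Matrix Preconditioner for Computations over Small Fields.* arXiv:1607.04514, 2016.

[6] W. Eberly, M. Giesbrecht, P. Giorgi, A. Storjohann, G. Villard. *Faster Inversion and Other Black Box Matrix Computations Using Efficient Block Projections.* Proceedings of ISSAC, 2007.

[7] W. Eberly, M. Giesbrecht, G. Villard. *On Computing the Determinant and Smith Form of an Integer Matrix.* Proceedings of FOCS, 2000.

[8] H. Edelsbrunner, S. Parsa. *On the Computational Complexity of Betti Numbers: Reductions from Matrix Rank.* Proceedings of SODA, 2014.

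[9] M. Elsheikh, M. Giesbrecht, A. Novocin, B.D. Saunders. *Fast Computation of Smith Forms of Sparse Matrices over Local Rings.* Proceedings of ISSAC, 2012.

[10] J. von zur Gathen, J. Gerhard. *Modern Computer Algebra.* Cambridge University Press, 3rd edition, 2013.

[11] M. Giesbrecht. *Efficient Parallel Solution of Sparse Systems of Linear Diophantine Equations.* Proceedings of PASCO, 1997.

[12] M. Giesbrecht. *Fast Computation of the Smith Form of a Sparse Integer Matrix.* Computational Complexity 10, 2001.

[13] M. Giesbrecht. *Computing Smith Forms Modulo $p^2$ of Sparse Matrices Faster Than Matrix Multiplication.* arXiv:2607.05800, 2026.

[14] E. Kaltofen, B.D. Saunders. *On Wiedemann's Method of Solving Sparse Linear Systems.* Proceedings of AAECC-9, 1991.

[15] A. Storjohann. *Algorithms for Matrix Canonical Forms.* PhD thesis, ETH Zürich, 2000.

[16] A. Storjohann. *The Shifted Number System for Fast Linear Algebra on Integer Matrices.* Journal of Complexity 21(4), 2005.

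[17] Z. Wan. *An Algorithm to Solve Integer Linear Systems Exactly Using Numerical Methods.* Journal of Symbolic Computation 41(6), 2006.

[18] X. Wang, V.Y. Pan. *Acceleration of Euclidean Algorithm and Rational Number Reconstruction.* SIAM Journal on Computing 32(2), 2003.

[19] D.H. Wiedemann. *Solving Sparse Linear Equations over Finite Fields.* IEEE Transactions on Information Theory 32(1), 1986.
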